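\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Online Constrained Forest and Prize-Collecting Network Design\\ without Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the online constrained forest problem with $k$ terminals has a deterministic polynomial-time $O(\log k)$-competitive algorithm, a result of Hajiaghayi, Liaghat, and Panigrahi \cite{HLP13} and of Qian, Umboh, and Williamson \cite{QUW}. The algorithm stores one number per terminal and repeatedly joins a closest eligible pair of components. Its analysis is a packing argument that needs no distance classes, linear programming, or tree embeddings, and it gives the ratio $2\ln k$. With a small change, the algorithm is $(3\ln k+1)$-competitive for the prize-collecting problem of \cite{QUW}.
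\end{abstract}

\section{Introduction}

In online network design, connectivity requirements are revealed one at a time, and each must be met at once by buying edges that can never be returned. An algorithm is \emph{$\alpha$-competitive} if its spending is always at most $\alpha$ times the cost of a cheapest network for the requirements seen so far. The basic example is the \emph{generalized Steiner tree} (or \emph{Steiner forest}) problem, in which each requirement asks for a path between two terminals.

Imase and Waxman \cite{IW91} proved that with $k$ terminals no ratio better than $\Omega(\log k)$ is possible, even when all pairs share a vertex. The greedy algorithm connects each new pair as cheaply as it can. Awerbuch, Azar, and Bartal \cite{AAB04} bounded its ratio by $O(\log^2 k)$, and Gholami et al.\ \cite{GHHJ26} recently showed that the ratio is $\Theta(\log k\log\log k)$. An optimal algorithm must therefore depart from greedy. Berman and Coulston \cite{BC97} reached $O(\log k)$ by also connecting nearby terminals that nobody asked to connect.

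The \emph{constrained forest} problems of Goemans and Williamson \cite{GW95} replace pairs by a proper function, which specifies the cuts that the network must cross. They include $T$-joins and point-to-point connection, where a terminal has no designated partner. The main theorem of Qian, Umboh, and Williamson \cite{QUW} gives an $O(\log k)$-competitive algorithm when proper functions arrive online. They also obtain this ratio when requirements may be left unmet for a submodular penalty, in the model of Sharma, Swamy, and Williamson \cite{SSW07}. We prove both results in the same generality, by means of a different algorithm; we do not reanalyze theirs. Their ratios $2(\log_2k+3)$ and $4(\log_2k+3)$ become $2\ln k$ and $3\ln k+1$.

The idea is as follows. Every terminal has a radius, and every component is led by its terminal of largest radius. Each path that we buy deposes a leader and costs at most twice that leader's radius, so the total cost is at most twice the sum of the radii. Because we always join a closest eligible pair, the terminals whose radius reaches a value $\rho$ can be given disjoint pieces of the optimal solution, each of length $\rho$. Hence the $m$th largest radius is at most $\OPT/m$, and the ratio is a harmonic sum.

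Section \ref{sec:prelim} contains the definitions and one fact about proper functions. Section \ref{sec:alg} proves the main theorem, Section \ref{sec:pen} treats penalties, and Section \ref{sec:conc} states two questions.

The earlier proofs known to us all sort distances into levels by powers of two. The algorithm of \cite{QUW} grows a dual solution on each level, reconciles the levels in a consolidation step, and is analyzed through a system of accounts. The closest earlier work is the disk-painting method of Hajiaghayi, Liaghat, and Panigrahi \cite{HLP13}, which gave the first correct $O(\log k)$ bound for proper functions. For Steiner forest there are also short proofs by Umboh \cite{Umboh15} and in lecture notes of Panigrahi \cite{Pan19}, and a combinatorial algorithm of Long et al.\ \cite{LMST26}. The short proofs count the purchases on each level by showing that an auxiliary graph is acyclic. They then combine the levels, either through a tree embedding or by discarding all but the top $O(\log k)$. Our proof has no levels, and so needs neither step.

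Several of our ingredients are borrowed. Disjoint balls as a lower bound, and charging a connection to its smaller side, are used in \cite{BC97}. Gupta and Kumar \cite{GK15} use closest-pair merging and leaders for offline Steiner forest, and they also merge trees whose distance is within a constant factor of the smaller of their widths. The harmonic sum is modeled on the analysis of the greedy Steiner tree algorithm by Alon and Azar \cite{AA93}. Our contribution is the selection rule of Section \ref{sec:alg}, which makes the packing argument valid for all $\rho$ at once and for every proper function.

\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a connected graph with edge costs $c_e\ge0$. We write $c(F)$ for the cost of an edge set $F$, and $\delta(S)$ for the set of edges leaving $S\subseteq V$. A function $f:2^V\to\{0,1\}$ is \textbf{proper} if $f(\emptyset)=0$, $f(S)=f(V\setminus S)$ for all $S$, and $f(A\cup B)\le\max(f(A),f(B))$ for disjoint $A$ and $B$.

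In time step $i$ a proper function $f_i$ arrives, given by an evaluation oracle. The function $g_i=\max(f_1,\dots,f_i)$ is again proper. The algorithm must enlarge its edge set $F$, initially empty, until $F$ is \textbf{feasible}, meaning that it meets $\delta(S)$ whenever $g_i(S)=1$. A vertex $v$ is a \textbf{terminal} if $g_i(\{v\})=1$. Let $k$ be the number of terminals and $\OPT$ the least cost of a feasible set, both in the time step under discussion. We write $g$ for the current $g_i$, and $H_k=1+\frac12+\dots+\frac1k$.

A \textbf{component} is the vertex set of a connected component of $(V,F)$. A component $C$ is \textbf{violated} if $g(C)=1$. The following fact is standard \cite{GW95,QUW}.

\begin{lemma}\label{lem:proper}
Let $S$ be a union of components. If none of them is violated, then $g(S)=0$. If exactly one of them is violated, then $g(S)=1$.
\end{lemma}

\begin{proof}
The first claim follows by induction from the inequality for disjoint sets. For the second, let $C$ be the violated component. Then $g(S\setminus C)=0$, so
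\[
1=g(V\setminus C)\le\max\bigl(g(V\setminus S),\,g(S\setminus C)\bigr)=g(S).\qedhere
\]
\end{proof}

In particular, $F$ is feasible once no component is violated, and the number of violated components is never exactly one, since $g(V)=0$. The first claim, applied to singletons, shows that every violated component contains a terminal. If $k=0$ there is nothing to do, and $k=1$ is impossible, so we assume $k\ge2$.

Let $d$ denote shortest-path distance when the edges of $F$ are free. We picture each edge $e$ as a segment of length $c_e$, which becomes free to traverse when it is bought, so that $d$ is also defined for points inside edges. It obeys the triangle inequality and \emph{never increases over time}.

\section{The Algorithm and Its Analysis}
\label{sec:alg}

\subsection{The Online Algorithm}

Each terminal $v$ has a \textbf{radius} $r_v$, which is $0$ when $v$ becomes a terminal. We rank the terminals by radius, breaking ties by a fixed order of $V$. The highest-ranked terminal of a component is its \textbf{leader}. A leader is \textbf{active} if its component is violated. The \textbf{reach} of a leader $v$ is
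\[
\hat r_v=\begin{cases}\infty&\text{if $v$ is active,}\\ r_v&\text{otherwise.}\end{cases}
\]
Two distinct leaders $u,v$ form an \textbf{eligible} pair if $d(u,v)\le2\min(\hat r_u,\hat r_v)$. The algorithm is given in Figure \ref{fig:alg}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{4.7in}
In each time step, while some leader is active:
\begin{enumerate}
\item Select an eligible pair $u,v$ for which $p=d(u,v)$ is smallest.
\item Set $r_u\gets\max(r_u,p/2)$ and $r_v\gets\max(r_v,p/2)$.
\item Add to $F$ a shortest $u$-$v$ path with respect to $d$, at cost $p$.
\end{enumerate}
\end{minipage}}
\caption{Algorithm for the online constrained forest problem.}
\label{fig:alg}
\end{figure}

By the definition of eligibility, Step 2 changes only the radii of active leaders. Since radii and components only grow, a terminal that is not a leader never becomes one.

For an example, take the pairs $(s_1,t_1)$ and $(s_2,t_2)$ on a line, with $s_1,t_1,s_2,t_2$ at positions $0,10,11,19$. The first pair is joined, and both of its terminals get radius $5$; say that $s_1$ leads. When the second pair arrives, the closest eligible pair is $s_1,s_2$, at distance $1$. The algorithm buys this unrequested edge, and $s_2$ is deposed with radius $1/2$. Now $s_1$ is active and is joined to $t_2$, which is deposed with radius $4$. The total cost is $19=2(5+\frac12+4)$.

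\subsection{The Analysis}

\begin{theorem}\label{thm:main}
The algorithm of Figure \ref{fig:alg} runs in polynomial time. At the end of every time step, $F$ is feasible and
\[
c(F)\le2(H_k-1)\,\OPT\le2\ln k\cdot\OPT.
\]
\end{theorem}

Fix a time step, and let $r_{(1)}\ge\dots\ge r_{(k)}$ be the radii at its end. Lemma \ref{lem:cost} bounds the cost by the radii. Lemma \ref{lem:sep} shows that terminals with large radii were once far apart, and Lemma \ref{lem:pack} deduces that there are few of them.

\begin{lemma}\label{lem:cost}
Step 1 always finds a pair. At most $k-1$ paths are bought in all, and $c(F)\le2\sum_{m=2}^kr_{(m)}$.
\end{lemma}

\begin{proof}
If one leader is active, then so is a second, and these two are eligible. When a path is bought, at least one of $u$ and $v$ ceases to be a leader. Charge $p$ to such a terminal; its radius is at least $p/2$. It never leads again, so it is charged only once. The terminal ranked highest at the end is still a leader, so it is never charged.
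\end{proof}

\begin{lemma}\label{lem:sep}
Suppose that an iteration selects a pair containing $u$, and that $r_u<\rho\le p/2$ at its start. Then, at its start, $u$ is active and $d(u,z)\ge2\rho$ for every terminal $z\ne u$ that is active or that has radius at least $\rho$ by the end of the iteration.
\end{lemma}

\begin{proof}
The selected pair is eligible and $r_u<p/2$, so $u$ is active. Every other leader $z$ with $\hat r_z\ge\rho$ satisfies $d(u,z)\ge2\rho$, since otherwise $u,z$ would be a closer eligible pair. This covers all active leaders, and thus all terminals whose radius changes in this iteration. Any remaining $z$ already has $r_z\ge\rho>r_u$. The leader of its component is then not $u$, has reach at least $\rho$, and is at distance $0$ from $z$.
\end{proof}

\begin{lemma}\label{lem:pack}
For every $\rho>0$, at most $\OPT/\rho$ terminals have radius at least $\rho$.
\end{lemma}

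\begin{proof}
Let $F^*$ be an optimal solution; it is feasible for all earlier time steps as well. Let $u$ have radius at least $\rho$, and consider the start of the iteration in which $r_u$ reaches $\rho$. Let $S$ be the set of vertices connected to $u$ by $F\cup F^*$. No edge of $F^*$ leaves $S$, so $g(S)=0$. As $u$ is active, Lemma \ref{lem:proper} shows that $S$ contains a second active leader $z$, and Lemma \ref{lem:sep} gives $d(u,z)\ge2\rho$.

Follow a simple path from $u$ to $z$ in $F\cup F^*$. Its edges in $F$ are free, so its edges in $F^*\setminus F$ have total length at least $2\rho$. Let $P_u$ be the set of points on the latter edges that are reached after traveling a distance less than $\rho$. Then $P_u$ is a piece of $F^*$ of total length $\rho$, and from now on all its points are at distance less than $\rho$ from $u$.

If two such pieces $P_u$ and $P_v$ shared a point, then $d(u,v)<2\rho$ would hold at the start of the later of their two iterations (which may coincide). This contradicts Lemma \ref{lem:sep}. So the pieces are disjoint, and there are at most $c(F^*)/\rho$ of them.
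\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cost} there are at most $k-1$ iterations, each of which needs only shortest paths and the values of $g$ on the components. When the loop stops, no component is violated, so $F$ is feasible. Lemma \ref{lem:pack} with $\rho=r_{(m)}$ gives $r_{(m)}\le\OPT/m$, a bound that is trivial if $r_{(m)}=0$. Lemma \ref{lem:cost} now yields $c(F)\le2\sum_{m=2}^k\OPT/m$.
\end{proof}

\section{Online Network Design with Penalties}
\label{sec:pen}

We now consider the online prize-collecting constrained forest problem of \cite{QUW}. Each proper function $f_i$ arrives with an oracle for a penalty function $\pi_i$, which assigns a nonnegative integer to every \emph{family} of subsets of $V$. This function is monotone and submodular, vanishes on the empty family, and satisfies
\begin{equation}\label{eq:axioms}
\begin{gathered}
\pi_i(\{S,T,S\cup T\})=\pi_i(\{S,T\}),\qquad
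\pi_i(\{S,V\setminus S\})=\pi_i(\{S\}),\\
\pi_i(\{S\})=0\quad\text{whenever } f_i(S)=0.
\end{gathered}
\end{equation}
The sum $\Pi_i=\pi_1+\dots+\pi_i$ has the same properties with $g_i$ in place of $f_i$. We write $\Pi$ for the current sum.

Let $\cU(F)$ be the family of sets $S$ with $\delta(S)\cap F=\emptyset$, that is, of all unions of components. An algorithm that ends time step $t$ with the edge set $F_t$ pays the penalty $\pi_t(\cU(F_t))$, which is never refunded. After time step $i$ we compare
\[
c(F_i)+\sum_{t\le i}\pi_t(\cU(F_t))
\qquad\text{with}\qquad
\OPT=\min_{F^*\subseteq E}\bigl(c(F^*)+\Pi_i(\cU(F^*))\bigr).
\]
Terminals are still defined by $g_i$. The prize-collecting Steiner tree and Steiner forest problems are special cases \cite{SSW07,QUW}.

The algorithm keeps variables $y_S\ge0$ for $S\subseteq V$, initially zero. Writing $y(\cS)=\sum_{S\in\cS}y_S$, it maintains
\begin{equation}\label{eq:inv}
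y(\cS)\le\Pi(\cS)\qquad\text{for every family }\cS.
\end{equation}
An arrival preserves \eqref{eq:inv}, because it can only increase $\Pi$. A family is \textbf{tight} if equality holds for it. Let $\cT$ be the union of all tight families. The next lemma is essentially from \cite{SSW07}.

\begin{lemma}\label{lem:tight}
The family $\cT$ is tight, is closed under unions and complements, and contains every $S$ with $g(S)=0$.
\end{lemma}

\begin{proof}
The function $\Pi-y$ is nonnegative and submodular and vanishes on the empty family. Hence unions of tight families are tight, and so is $\cT$. Suppose that $\Pi(\cA\cup\{S\})=\Pi(\cA)$ for some $\cA\subseteq\cT$. By submodularity,
\[
\Pi(\cT\cup\{S\})\le\Pi(\cT)=y(\cT)\le y(\cT\cup\{S\}),
\]
so $\cT\cup\{S\}$ is tight and $S\in\cT$. The three properties in \eqref{eq:axioms} now give the three remaining claims.
\end{proof}

Put $h(S)=0$ if $S\in\cT$, and $h(S)=1$ otherwise. By Lemma \ref{lem:tight}, $h$ is proper and $h\le g$. In this section a component $C$ is \emph{violated} if $h(C)=1$. Such a component contains a terminal, and Lemma \ref{lem:proper} holds for $h$. We run the algorithm of Figure \ref{fig:alg} with this meaning of ``violated'' and with its last two steps replaced by the following.
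\begin{enumerate}
\item[$2'$.] For $w=u$ and then for $w=v$: as long as $w$ is active and $r_w<p/2$, increase $r_w$ and $y_B$ continuously at the same rate, where $B=\{z\in V:d(w,z)\le r_w\}$.
\item[$3'$.] If both $r_u$ and $r_v$ are at least $p/2$, buy a shortest $u$-$v$ path.
\end{enumerate}

Within a time step $\Pi$ is fixed and $y$ grows, so $\cT$ only grows. Thus no leader becomes active during Step $2'$, and only leaders that were active at the start of the iteration change their radii. Lemmas \ref{lem:cost} and \ref{lem:sep} therefore hold with the same proofs.

Step $2'$ preserves \eqref{eq:inv}. Indeed, $B$ is a union of components, and by Lemma \ref{lem:sep} with $\rho=p/2$ it contains no active leader other than $w$. So $h(B)=1$ while $w$ is active, which means that $B$ lies in no tight family.

The algorithm can be implemented in polynomial time. An iteration that buys nothing makes a leader inactive, so at most $k$ such iterations occur in a row within a time step. The balls $B$ of one terminal form an increasing chain, so at most $k|V|$ variables are positive. Let
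\[
\sigma(S)=\min\{\Pi(\cS)-y(\cS):\cS\ni S\}.
\]
Then $h(S)=0$ exactly when $\sigma(S)=0$, and $\sigma(B)$ is the amount by which $y_B$ can grow before $w$ becomes inactive. By monotonicity, the minimum may be taken over families consisting of $S$ and sets in the support of $y$. It can thus be computed, since a submodular function given by an oracle can be minimized in time polynomial in the size of its ground set \cite{Sch00}. For integer edge costs, all radii and variables remain multiples of $1/2$ at the breakpoints of Step $2'$.

It remains to replace the packing lemma and to bound the penalties.

\begin{lemma}\label{lem:pack2}
For every $\rho>0$, at most $\OPT/\rho$ terminals have radius at least $\rho$.
\end{lemma}

\begin{proof}
Let $L$ be the set of these terminals. Let $y'\le y$ record only the increases made by members of $L$ while their radii are below $\rho$, so that $\sum_Sy'_S=\rho|L|$. We claim that
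\begin{equation}\label{eq:edge}
\sum_{S:\,e\in\delta(S)}y'_S\le c_e\qquad\text{for every edge }e.
\end{equation}
Suppose that $w$ is increasing $y_B$ and that $e=ab$ with $a\in B$ and $b\notin B$. The point of $e$ at offset $r_w-d(w,a)$ from $a$ is at distance exactly $r_w$ from $w$, and it moves along $e$ at the rate at which $y_B$ grows. We say that $w$ \emph{sweeps} this point. No terminal sweeps a point at two different radii, because radii increase and distances do not. No two members of $L$ sweep the same point at radii below $\rho$. Otherwise they would be at distance less than $2\rho$ at the start of the iteration in which the later one reaches $\rho$, contrary to Lemma \ref{lem:sep}. So the left side of \eqref{eq:edge} is the length of a subset of $e$, which proves the claim.

For any $F^*$, each set $S$ either has an edge of $F^*$ in $\delta(S)$ or belongs to $\cU(F^*)$. By \eqref{eq:edge} and \eqref{eq:inv},
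\[
\rho|L|=\sum_Sy'_S\le c(F^*)+\Pi(\cU(F^*)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:pen}
The modified algorithm is $(3H_k-2)$-competitive, and hence $(3\ln k+1)$-competitive, for the online prize-collecting constrained forest problem.
\end{theorem}

\begin{proof}
As in \cite{QUW}, we charge each penalty to the growth of $y$ in its own time step. Let $y^t$ and $\cT_t$ be the values of $y$ and $\cT$ at the end of time step $t$, with $y^0=0$ and $\Pi_0=0$. At that moment no component is violated, so $\cU(F_t)\subseteq\cT_t$. Since $\cT_t$ is tight and \eqref{eq:inv} held at the end of time step $t-1$,
\[
\pi_t(\cU(F_t))\le\Pi_t(\cT_t)-\Pi_{t-1}(\cT_t)
\le y^t(\cT_t)-y^{t-1}(\cT_t)\le\sum_S\bigl(y^t_S-y^{t-1}_S\bigr).
\]
The penalties therefore total at most $\sum_Sy_S=\sum_{m=1}^kr_{(m)}$. By Lemma \ref{lem:cost}, the edges cost at most $2\sum_{m=2}^kr_{(m)}$. Lemma \ref{lem:pack2} gives $r_{(m)}\le\OPT/m$, and the theorem follows.
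\end{proof}

Both theorems also hold with $\OPT$ replaced by the value of the linear programming relaxation used in \cite{QUW}. The vector $y'$ is supported on sets with $g(S)=1$, and \eqref{eq:inv} and \eqref{eq:edge} are the dual constraints, so $y'$ is a dual solution of value $\rho|L|$. For Theorem \ref{thm:main}, define $y'$ in the same way by performing Step 2 continuously; only \eqref{eq:edge} is then needed.

\section{Conclusion}
\label{sec:conc}

Our bound for the constrained forest problem is $2\ln k\approx1.39\log_2k$, while the lower bound of Imase and Waxman \cite{IW91} is $\frac12\log_2k$. What is the best leading constant, and is it larger for proper functions than for Steiner trees?

In Theorem \ref{thm:pen}, the penalties add $H_k$ to the ratio. We do not know whether the leading constant must increase when penalties are allowed.

\end{document}
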